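\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{tzero}{Theorem 0}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{rzero}{Remark 0}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A superlinear Dirichlet problem at resonance with the first eigenvalue: solvability beyond the Brezis--Turner exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem $-\Delta u=\lambda_1u+u_+^p+f$ in a smooth bounded domain of $\R^N$ under the Landesman--Lazer condition. Cuesta, de Figueiredo, and Srikanth proved its solvability for $p<\frac{N+1}{N-1}$ by means of a priori bounds. For larger $p$, existence has been known for small $f$. We prove that for {\it every} Sobolev subcritical $p>\frac{N+1}{N-1}$ the problem has {\it infinitely many} solutions, with no smallness or symmetry assumption. The solution set is unbounded, so the exponent $\frac{N+1}{N-1}$ is sharp for a priori bounds. The solutions consist of a large number of peaks, and their construction does not require nondegeneracy of the boundary profile.
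\end{abstract}

{\small\noindent\textbf{\textit{2020 Mathematics Subject Classification.}} 35J25, 35J61, 35B34, 35B45.}

\section{Introduction}

We study the solvability of the following problem, whose nonlinearity is superlinear at $+\infty$ and resonant at $-\infty$.
\begin{align}\label{p}
\begin{cases}
-\Delta u=\lambda_1u+u_+^p+f(x) & \mbox{ in }\Omega,\\
u=0 & \mbox{ on }\partial\Omega.
\end{cases}
\end{align}
Throughout, $\Omega$ is a bounded $C^\infty$ domain in $\R^N$ with $N\ge2$, $p>1$, $u_+=\max(u,0)$, and $f\in L^r(\Omega)$ with $N<r<\infty$. We write $\lambda_1$ for the first Dirichlet eigenvalue of $-\Delta$ and $\phi>0$ for its eigenfunction. By a {\it solution} we mean a function $u\in W^{2,r}(\Omega)\cap H^1_0(\Omega)$ satisfying the equation a.e.

Testing \eqref{p} with $\phi$ gives
\begin{align}\label{mass}
\int_\Omega u_+^p\phi=M,\qquad\mbox{where } M:=-\int_\Omega f\phi .
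\end{align}
Hence there is no solution if $M<0$. If $M=0$, the solutions are the nonpositive solutions of the linear problem, and these exist by the Fredholm alternative and Hopf's lemma. The question is whether the one-sided {\it Landesman--Lazer condition} $M>0$ implies solvability.

Three exponents are relevant:
\[
p_B=\frac{N+1}{N-1},\qquad p_I=\frac{N}{N-2},\qquad p_S=\frac{N+2}{N-2},
\]
where $p_I=p_S=\infty$ if $N=2$. The first is the exponent of Brezis and Turner \cite{BT}. To see their role, suppose that $u$ looks like $-s\phi$ with $s$ large, apart from some positive peaks. A peak of width $\eps$ has height $\eps^{-2/(p-1)}$. Its contribution to \eqref{mass} is of order $\eps^{N-1-2/(p-1)}$ at the boundary and $\eps^{N-2-2/(p-1)}$ in the interior. For $p<p_B$ both quantities diverge as $\eps\to0$, so \eqref{mass} rules out concentration. This is the range of the following theorem of Cuesta, de Figueiredo, and Srikanth \cite{CFS}.

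\begin{tzero}
Let $N\ge3$, $1<p<p_B$, and $M>0$. Then the solution set of \eqref{p} is nonempty and bounded in $C^1(\overline\Omega)$.
\end{tzero}

\begin{rzero}
(i) Problems of this type go back to Ward \cite{Wa} and Kannan and Ortega \cite{KO}. Cuesta and De Coster \cite{CD1} gave a second proof of the existence part, using lower and upper solutions that are not well ordered.

(ii) For larger exponents, up to $p_S$, solutions have been obtained when $f$ is {\it small}; see de Figueiredo and Yang \cite{FY} and Cuesta and De Coster \cite{CD2}.
\end{rzero}

To our knowledge, it has remained open for every $p\in(p_B,p_S)$ whether \eqref{p} is solvable for all $f$ with $M>0$. Our main result answers this question in the whole of that range.

\begin{theorem}\label{mt}
Let $N\ge2$, $p_B<p<p_S$, and $M>0$. Then problem \eqref{p} has {\rm infinitely many} solutions. More precisely, there is $C>0$ such that for every sufficiently large integer $k$ there is a solution $u_k$ with the following properties. The set $\{u_k>0\}$ is covered by $k$ disjoint balls of radius at most $C\eps_k$ and meets each of them, and
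\[
C^{-1}\le\eps_k^{\frac2{p-1}}\max_{\overline\Omega}u_k\le C,\qquad \int_\Omega u_k\phi\longrightarrow-\infty .
\]
The numbers $\eps_k$ and the centers of the balls are as follows.

{\rm (I)} For $p\le p_I$, we have $\eps_k=k^{-\frac{p-1}{(N-1)p-(N+1)}}$, and the centers lie on $\partial\Omega$.

{\rm (II)} For $p>p_I$, we have $\eps_k=k^{-\frac{p-1}{(N-2)p-N}}$, and the centers lie in a fixed compact subset of $\Omega$.
\end{theorem}

\begin{rem}
(i) Let $N\ge3$, $1<p<p_S$, and $p\ne p_B$. By Theorems 0 and \ref{mt}, problem \eqref{p} is solvable {\it if and only if} $\int_\Omega f\phi\le0$.

(ii) For $p_B<p<p_S$, the a priori bound in Theorem 0 fails for every $\Omega$ and every $f$ with $M>0$.

(iii) The single exponent $p=p_B$ is {\it not} covered. There each boundary peak contributes an amount of order one to \eqref{mass}, so the number of peaks cannot tend to infinity.
\end{rem}

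Peak solutions of nonresonant superlinear Ambrosetti--Prodi problems with a large forcing term were studied by Dancer and Yan \cite{DY1,DY2}, and our limiting equations appear in \cite{DY2}. Wei and Yan \cite{WY} used the number of peaks as the large parameter for a critical problem of that kind in symmetric domains. Maximizing a reduced energy over very many peaks is the method of Lin, Ni, and Wei \cite{LNW}; see also \cite{AWZ,CPS}. For clusters of a fixed number of peaks without nondegeneracy, we refer to Byeon and Tanaka \cite{ByT}.

We now outline the proof. Problem \eqref{p} contains no small parameter, but the resonance supplies one. In the orthogonal decomposition of $u$ along $\phi$, the coefficient $-s$ is an unknown, and its equation is \eqref{mass}. With $k$ peaks the energy is close to $kE_0s^\theta-Ms$ for some $E_0>0$, and the condition $p>p_B$ (or $p>p_I$ for interior peaks) means exactly that $\theta<1$. This function of $s$ then has a maximum point, which tends to infinity with $k$.

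The main difficulty arises for $p\le p_I$. The peaks then sit at the boundary, and we do not know whether their profile is unique or nondegenerate. In Section \ref{sec:lim} we therefore describe a peak by finitely many shape variables and prove that its energy is analytic in them. Section \ref{sec:red} gives a finite dimensional reduction that is uniform in $k$. We prove assertion (I) in Section \ref{sec:b}, where \L ojasiewicz's inequality controls the shapes and a discrete analogue of the monotonicity formula for stationary networks keeps the peaks apart. Assertion (II) is proved in Section \ref{sec:i}. The appendix contains the linear estimates.

\begin{description}
\item[Notation] $B_L$ is the open ball of radius $L$ about the origin, and $x=(x',x_N)$. We write $\la\cdot,\cdot\ra$ for the $L^2$ product, taken componentwise if one factor is a vector, and $(g\otimes g)\rho=\la\rho,g\ra g$. The letters $c,C$ denote positive constants independent of $k$.
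\end{description}

\section{Limiting profiles}\label{sec:lim}

We treat the two ranges of $p$ in parallel, with the following conventions.
\begin{center}
\begin{tabular}{l|ccccc}
 & $\iota$ & $H$ & $\ell(x)$ & $\Sigma$ & $a$\\ \hline
boundary case, $p_B<p\le p_I$ & $1$ & $\{x_N>0\}$ & $x_N$ & $\partial\Omega$ & $|\nabla\phi|$\\
interior case, $p_I<p<p_S$ & $0$ & $\R^N$ & $1$ & $\{\phi\ge\frac12\max\phi\}$ & $\phi$
\end{tabular}
\end{center}
We normalize $\phi$ by $\max_\Sigma a=1$ and set
\[
\beta=\frac2{p-1},\quad\gamma=N-2-\beta+\iota,\quad\theta=\frac{2\beta+2-N}{\beta+\iota},\quad\nu=\min\Big(\frac14,\frac\beta{2N}\Big).
\]
Then $\gamma>0$ and $0<\theta<1$. In the boundary case we also have $\gamma\le1$.

Let $\mathcal D$ be the completion of $C_c^\infty(H)$ in the norm $\|U\|=\|\nabla U\|_{L^2}$. The limiting problem and its energy are
\begin{align}\label{lim}
-\Delta U=(U-\ell)_+^p,\quad U\in\mathcal D;\qquad J(U)=\frac12\|U\|^2-\frac1{p+1}\int_H(U-\ell)_+^{p+1}.
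\end{align}
We put $\rho_U=(U-\ell)_+^p$, $W_U=p(U-\ell)_+^{p-1}$, and $b=(x_1\ell,\dots,x_{N-\iota}\ell)$.

\subsection{Ground states}

In the interior case, let $U-1$ be the positive radial solution of $-\Delta v=v^p$ in a ball $B_{R_0}$ with zero boundary values, and let $U=(R_0/|x|)^{N-2}$ outside. There is one $R_0$ for which $U$ is $C^1$, and then $U$ solves \eqref{lim}. We set $\mathcal G=\{U\}$ and $E_0=J(U)>0$. Every solution of $-\Delta z=W_Uz$ tending to $0$ at infinity is a linear combination of the $\partial_lU$ (cf.\ \cite{FW,DY2}). Indeed, for spherical harmonics of degree at least one this follows by Sturm comparison with $U'<0$. In degree zero, the regular solutions are multiples of $x\cdot\nabla U+\beta(U-1)$, which tends to $-\beta$.

In the boundary case, let $\mathcal N(U)=\|U\|^2-\la\rho_U,U\ra$ and
\[
E_0=\inf\{J(U):U\in\mathcal D\setminus\{0\},\ \mathcal N(U)=0\}.
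\]
We denote by $\mathcal G$ the set of minimizers with $\la\rho_U,b\ra=0$. Following a device from the theory of vortex rings \cite{Ni}, we associate with $U$ the function
\[
V(x',y)=\frac{U(x',|y|)}{|y|}-1,\qquad(x',y)\in\R^{N-1}\times\R^3 .
\]
Fix $0<\alpha<\min(1,p-1)$.

\begin{prop}\label{gs}
In the boundary case, $E_0>0$, and $\mathcal G$ is a nonempty compact set of solutions of \eqref{lim}. For $U\in\mathcal G$, the functions $V$ are bounded in $C^{2,\alpha}(\R^{N+2})$ and tend uniformly to $-1$ at infinity. Moreover, $0$ is a regular value of $V$.
\end{prop}

\begin{proof}
(i) {\it Existence.} Hardy's inequality gives $|\{U>x_N/2\}|\le16\|U\|^2$. Thus $(U-x_N/2)_+$ has Dirichlet norm at most $C\|U\|$, and by Sobolev's inequality
\begin{align}\label{sob}
\int_H(U-x_N/2)_+^\sigma\le C\|U\|^{2+2\sigma/N},\qquad2\le\sigma<p_S+1 .
\end{align}
If $\mathcal N(U)=0$ and $U\neq0$, it follows that $\|U\|\ge c$. Also $J(U)\ge(\frac12-\frac1{p+1})\|U\|^2$, so $E_0>0$. If $U_+\ne0$, the ray through $U$ contains exactly one nonzero zero of $\mathcal N$, and this is the maximum point of $J$ on the ray. As usual for the Nehari method, minimizers are positive solutions of \eqref{lim}.

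By symmetrization in $x'$, there is a minimizing sequence $U_j\ge0$ that is radial and nonincreasing in $x'$. Any such sequence is bounded. We claim that for each $\tau>0$ the functions $(\tau U_j-x_N)_+$, which are bounded in $H^1$, are precompact in $L^{p+1}$. Their $L^2$ norm on $\{x_N<\delta\}$ is $O(\delta)$ by Hardy's inequality. Their support in $\{x_N>1/\delta\}$ has measure $O(\delta^2)$ by \eqref{sob}. In the remaining strip their support is uniformly bounded, since
\[
U_j(x)^2\le C|x'|^{1-N}\int_{\R^{N-1}}U_j(\cdot,x_N)^2\le C|x'|^{1-N}x_N .
\]
This proves the claim. A weak limit $U$ is nonzero, because $\int(2U_j-x_N)_+^{p+1}\ge\|U_j\|^2$. Choosing $\tau>0$ with $\mathcal N(\tau U)=0$, we get $E_0\le J(\tau U)\le\varliminf J(\tau U_j)\le E_0$. Hence a subsequence converges strongly to a minimizer.

(ii) {\it Regularity.} For any minimizer, $(U-x_N)_+$ is an $H^1$ subsolution of the subcritical equation $-\Delta v=v^p$, so it is bounded by a fixed constant. The function $V+1$ belongs to $\mathcal D^{1,2}(\R^{N+2})$, has Dirichlet integral $4\pi\|U\|^2$, and satisfies
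\[
0\le-\Delta V=|y|^{p-1}V_+^p\le C(V+1)\quad\mbox{ in }\R^{N+2}.
\]
Local estimates give the $C^{2,\alpha}$ bound and the limit at infinity, uniformly on compact sets of minimizers. In particular $\rho_U$ has compact support, and a translation in $x'$ achieves $\la\rho_U,b\ra=0$.

(iii) {\it Symmetry.} We use polarization as in \cite{BWW}. Let $U\in\mathcal G$, let $A=\{x_1>\tau\}$ with $\tau\ge0$, and let a bar denote reflection in $\partial A$. The function equal to $\max(U,\overline U)$ in $A$ and to $\min(U,\overline U)$ elsewhere is again a minimizer, hence a solution. Therefore $|V-\overline V|$ is superharmonic in $A$, and it vanishes either everywhere or nowhere in $A$. The identity
\[
\int_A(x_1-\tau)x_N(\rho_U-\overline{\rho_U})=-\tau\int_Hx_N\rho_U
\]
shows that $V=\overline V$ if $\tau=0$, and that $V<\overline V$ in $A$ if $\tau>0$. Hopf's lemma gives $\partial_1V<0$ for $x_1>0$. Applied to the superharmonic function $-\partial_1V$, it gives $\partial_1^2V<0$ for $x_1=0$. The same holds in every horizontal direction. So $U$ is radial and decreasing in $x'$, and $\mathcal G$ is compact by (i).

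(iv) {\it Regular value.} Suppose that $V$ and $\nabla V$ vanish at some point. By (iii), the point has the form $(0,y_0)$, and $V\le0$ on $\{|y|=|y_0|\}$.

If $y_0=0$, then $g=\partial_NU(\cdot,0)$ satisfies $0<g\le1$. Multiplying \eqref{lim} by $1$ and by $\partial_NU$ and integrating, we find $\int g=\int_H\rho_U=\frac12\int g^2$, which is impossible.

If $y_0\ne0$, then $\Delta V(0,y_0)=0$, and (iii) shows that the second derivative of $V$ in $|y|$ is positive there. Hence $(U-x_N)_+=v_1+v_2$, where $v_1,v_2\neq0$ are supported on opposite sides of $\{x_N=|y_0|\}$. Using \eqref{lim}, we compute for $\tau_1,\tau_2>0$
\[
J\Big(U+\sum_i(\tau_i-1)v_i\Big)={\rm const}+\sum_i\Big(\frac{\tau_i^2}2-\frac{\tau_i^{p+1}}{p+1}\Big)\int_Hv_i^{p+1}.
\]
This is less than $E_0$ unless $\tau_1=\tau_2=1$. But $\mathcal N'(U)v_i=\la\rho_U-W_UU,v_i\ra<0$, so $\mathcal N$ vanishes on a curve through $(1,1)$. This contradicts the definition of $E_0$.
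\end{proof}

\subsection{The cell problem}

In both cases, fix $L\ge2$ such that $U\le\ell/4$ in $H\setminus B_{L/2}$ for all $U\in\mathcal G$. Let $Q=\overline{H\cap B_L}$ and $\|h\|_*=\sup_{Q\cap H}|h|/\ell$. Let $G$ be the Green operator of $-\Delta$ in $H$, applied to functions in $C(Q)$ extended by zero. On $C(Q)$ we define
\[
G_0=G-\sum_{j=1}^me_j\otimes e_j-\kappa\sum_lb_l\otimes b_l,\qquad\kappa>0 .
\]
In the interior case we take $m=0$ and $\kappa=1$, and the variable $t\in\R^m$ below is absent.

In the boundary case we take polynomials $e_j$, odd in $x_N$, and $\kappa$ such that the operator norm $\|G_0\|$ is small. This is possible because $\int_\delta^\infty e^{\tau\Delta}d\tau$ differs from $G$ by at most $\delta$ in norm and has a continuous positive semidefinite kernel vanishing for $x_N=0$, to which the theorems of Mercer and Weierstrass apply. The smallness needed in Lemmas \ref{cell} and \ref{shape} depends only on $\mathcal G$ and $Q$.

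For $t\in\R^m$ and $h\in C(Q)$, we consider the equation
\begin{align}\label{ce}
v=G_0(v_+^p)+t\cdot e-\ell+h\quad\mbox{ in }Q .
\end{align}
For $U\in\mathcal G$, it is solved by $v=U-\ell$ when $h=0$ and $t=t_U:=\la\rho_U,e\ra$. The set $T=\{t_U:U\in\mathcal G\}$ is compact.

\begin{lem}\label{cell}
There are a neighborhood $\mathcal O$ of $T$ and $h_0>0$ such that \eqref{ce} has a solution $v(t,h)\in C(Q)$ for $t\in\mathcal O$ and $\|h\|_\infty<h_0$. The map $v$ is $C^1$ and bounded together with its derivative, and $v(t_U,0)=U-\ell$.
\end{lem}

\begin{proof}
In the boundary case, the right-hand side of \eqref{ce} has Lipschitz constant at most $\frac12$ on the set where $\|v\|_\infty\le1+\max_{\mathcal G}\|U-\ell\|_{C(Q)}$. The contraction principle gives the assertion, and the solution is unique in that set.

In the interior case we use the implicit function theorem. Since $G_0$ is compact, it suffices to show that $z=G_0(W_Uz)$ implies $z=0$. Pair this equation with $W_U\partial_lU=\partial_l\rho_U$. Since $G\partial_l\rho_U=\partial_lU$, we obtain $\la W_Uz,b\ra=0$. Thus $z=G(W_Uz)$, and $z$ is a combination of the $\partial_lU$. The condition $\la W_Uz,b\ra=0$ now forces $z=0$.
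\end{proof}

We write $\rho(t,h)=v(t,h)_+^p$. After shrinking $\mathcal O$ and $h_0$, every $\rho=\rho(t,h)$ satisfies
\begin{align}\label{close}
\la\rho,\ell\ra\ge c,\qquad\kappa|\la\rho,b\ra\cdot b|\le\frac\ell3\ \mbox{ in }Q,\qquad G\rho\le\frac\ell3\ \mbox{ in }H\setminus B_{L/2}.
\end{align}
Define
\begin{align*}
&\Pi(t,\rho)=\frac12|t-\la\rho,e\ra|^2+\frac\kappa2|\la\rho,b\ra|^2,\\
&\mathcal I(t,\rho)=\frac p{p+1}\int_Q|\rho|^{1+1/p}+\la\rho,\ell\ra-\frac12\la\rho,G\rho\ra+\Pi(t,\rho),
\end{align*}
and $I(t)=\mathcal I(t,\rho(t,0))$. At $\rho=\rho(t,h)$ we have $\partial_\rho\mathcal I-h=v_+-v$. Every variation of $\rho(t,h)$ has the form $\dot\rho=pv_+^{p-1}\dot v$, and so
\begin{align}\label{env}
\la\partial_\rho\mathcal I-h,\dot\rho\ra=0 .
\end{align}
In particular $\nabla I(t)=t-\la\rho(t,0),e\ra$. On $T$ we have $I=E_0$ and $\nabla I=0$.

The rest of this section concerns the boundary case. The map $v\mapsto v_+^p$ is not analytic, but the next lemma shows that $I$ is. The proof fixes the free boundary, in the spirit of the partial hodograph transformation.

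\begin{lem}\label{ana}
The function $I$ is real analytic near $T$.
\end{lem}

\begin{proof}
Let $B$ be the ball $B_L$ of $\R^{N+2}$. All functions on $B$ below are radial in $y$. The vector $P=(e,b)/x_N$ lifts to a vector of polynomials on $B$. With $v=x_NV$ and $Y=V+1-\sigma\cdot P$, equation \eqref{ce} for $h=0$ becomes the following system for $(V,\sigma)$:
\begin{align}\label{sys}
\begin{cases}
-\Delta Y=|y|^{p-1}V_+^p\ \mbox{ in }B,\qquad\mathcal BY=0\ \mbox{ on }\partial B,\\
\sigma=\big(t-\la v_+^p,e\ra,\,-\kappa\la v_+^p,b\ra\big).
\end{cases}
\end{align}
Here $\mathcal BY$ is the difference between the normal derivative of $Y$ and that of its decaying harmonic extension to the exterior. The products in the second line are the components of $\frac1{4\pi}\int_B|y|^{p-1}V_+^pP$. The operator $(-\Delta,\mathcal B)$ is an isomorphism from $C^{2,\alpha}(\overline B)$ onto $C^\alpha(\overline B)\times C^{1,\alpha}(\partial B)$, inverted by the Newtonian and single layer potentials.

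Let $V_0$ correspond to some $U\in\mathcal G$. Since $0$ is a regular value of $V_0$, there are a smooth function $\chi\ge0$ vanishing near $\{V_0=0\}$ and a smooth $O(3)$-equivariant vector field $X$ with compact support in $B$ such that
\[
g:=\chi+X\cdot\nabla V_0>0\quad\mbox{ in }\overline B .
\]
The $y$-component of $X$ is $\chi_1y$ with $\chi_1$ smooth. Hence $X\cdot\nabla(|y|^{p-1}(V_0)_+^p)\in C^\alpha$. It follows that $\Delta(X\cdot\nabla V_0)\in C^\alpha$, and so $g\in C^{2,\alpha}(\overline B)$.

For small $z\in C^{2,\alpha}(\overline B)$, put $\Phi_z={\rm id}-zX$ and define $V_z$ by $V_z\circ\Phi_z=V_0+\chi z$. We insert $V_z$ into \eqref{sys}, compose the first equation with $\Phi_z$, and change variables in the integrals. Note that
\[
|y|\circ\Phi_z=|y|(1-\chi_1z),\qquad(V_0+\chi z)_+^p=(V_0)_+^p(1+z\chi/V_0)^p .
\]
The resulting equations are therefore analytic in $(z,\sigma,t)$, with values in $C^\alpha\times C^{1,\alpha}\times\R^{m+N-1}$.

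Since $(V_0,0)$ solves \eqref{sys} for $t=t_U$, their derivative in $(z,\sigma)$ at $(0,0,t_U)$ is the linearization of \eqref{sys} applied to $(g\dot z,\dot\sigma)$. This linearization is Fredholm of index zero. An element of its kernel gives a solution of $\dot v=G_0(W_U\dot v)$, and hence is zero. The analytic implicit function theorem yields an analytic solution $(z(t),\sigma(t))$. By uniqueness, $x_NV_{z(t)}=v(t,0)$. Thus $\nabla I(t)$ consists of the first $m$ components of $\sigma(t)$.
\end{proof}

\begin{lem}\label{shape}
There are $\tau_0>0$ and a smooth hypersurface $S\supset T$ of $\R^m$, transversal to rays, such that the following hold with $E=I|_S-E_0$.
\begin{enumerate}
\item[\rm(i)] The points $\tau\omega$ with $|\tau-1|\le\tau_0$ and $\omega\in S$ lie in a compact subset of $\mathcal O$ near which $I$ is analytic, and $\partial_\tau^2I(\tau\omega)\le-c$ there. Moreover, $\partial_\tau I(\tau\omega)=0$ at $\tau=1$.
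\item[\rm(ii)] $E\ge0$, and $E$ vanishes exactly on $T$.
\item[\rm(iii)] For each $\delta_1>0$ there is $\delta>0$ such that $\{E\le\delta\}$ is compact, and at each of its points there is a vector $\zeta$ tangent to $S$ with $|\zeta|\le\delta_1$ and $dE(\zeta)=-E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_t=G\rho(t,0)\in\mathcal D$. By \eqref{close}, $(U_t-\ell)_+$ is supported in $Q$, so $\mathcal N(U_t)$ is $C^1$ in $t$. Let $U\in\mathcal G$, and let $\dot\rho$ be the derivative of $\rho(\tau t_U,0)$ at $\tau=1$. Since $t_U\cdot e=U-G_0\rho_U$, we have $\dot\rho=W_UU+O(\|G_0\|)$. Therefore, at $\tau=1$,
\begin{align*}
&\partial_\tau^2I(\tau t_U)=\la\rho_U-\dot\rho,t_U\cdot e\ra=\la\rho_U-W_UU,U\ra+O(\|G_0\|),\\
&\partial_\tau\mathcal N(U_{\tau t_U})=\la\rho_U-W_UU,G(W_UU)\ra+O(\|G_0\|).
\end{align*}
Both are negative, uniformly on $\mathcal G$, because $W_UU\ge p\rho_U$. Fix a small $\tau_0$, and let $S$ be the part of $\{t\cdot\nabla I(t)=0\}$ in a sufficiently small neighborhood of $T$. Then $S$ is an analytic hypersurface and (i) holds. Moreover, for each $\omega\in S$ there is $\tau$ with $|\tau-1|<\tau_0$ and $\mathcal N(U_{\tau\omega})=0$.

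Young's inequality $\frac p{p+1}\rho^{1+1/p}\ge\rho(U_t-\ell)-\frac1{p+1}(U_t-\ell)_+^{p+1}$ gives $I(t)\ge J(U_t)+\Pi(t,\rho(t,0))$. For the above $\tau$, it follows that
\[
E_0\le J(U_{\tau\omega})\le I(\tau\omega)\le I(\omega).
\]
If equality holds, then $\tau=1$ and $\Pi=0$. In that case $U_\omega\in\mathcal G$ and $\omega\in T$. This proves (ii).

After shrinking $S$ slightly, (ii) shows that $\{E\le\delta\}$ is compact for small $\delta$ and shrinks to $T$ as $\delta\to0$. \L ojasiewicz's inequality \cite{Lo} states that near any of its zeros an analytic function satisfies $|E|^\vartheta\le C|\nabla E|$ for some $\vartheta\in(0,1)$. Since $T$ is compact, (iii) holds with $\zeta=-E\nabla E/|\nabla E|^2$ off $T$ and $\zeta=0$ on $T$.
\end{proof}

\section{Finite dimensional reduction}\label{sec:red}

For $q\in L^r(\Omega)$, let $Kq$ be the solution of
\[
-\Delta z-\lambda_1z=q-\frac{\la q,\phi\ra}{\la\phi,\phi\ra}\phi,\qquad z\in H^1_0(\Omega),\qquad\la z,\phi\ra=0 .
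\]
We denote the kernel of $K$ by $K(x,y)$ and set $\psi=Kf$. Then $\psi\in C^1(\overline\Omega)$ and $|\psi|\le C\phi$. The function
\begin{align}\label{dec}
u=-s\phi+Kq+\psi
\end{align}
solves \eqref{p} if $q=u_+^p$ and $\la q,\phi\ra=M$. As in the plasma problem \cite{BB}, we use the dual energy
\[
\mathcal J(s,q)=\frac p{p+1}\int_\Omega|q|^{1+1/p}+\la q,s\phi-\psi\ra-\frac12\la q,Kq\ra-Ms .
\]

In the interior case we put $\Psi_\xi(x)=\xi+x$. In the boundary case, let $\widehat\Sigma$ be the compact manifold of pairs $(\xi,O)$, where $\xi\in\partial\Omega$ and $O$ is an orthogonal matrix whose last column is the inner normal at $\xi$. We put $\Psi_\xi(x)=\xi+O(x',x_N+g(x'))$, where the graph of $g$ represents $\partial\Omega$ near $\xi$ in the frame $O$. This chart preserves volume and depends smoothly on $(\xi,O)$, and $D\Psi_\xi(0)=O$. Each boundary point below carries a frame, which we omit from the notation. We define
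\[
K_{\xi,\eps}\rho(x)=\eps^{N-2}\int_QK(\Psi_\xi(\eps x),\Psi_\xi(\eps y))\rho(y)\,dy .
\]

For large $k$, let $s_k$ be the maximum point of $kE_0s^\theta-Ms$, and let $F_0$ be the maximum value. Put $\eps=s_k^{-1/(\beta+\iota)}$ and $w=s_k^\theta$. Then
\begin{align}\label{sk}
k=\frac M{\theta E_0}\eps^{-\gamma},\qquad kE_0s^\theta-Ms\le F_0-cwk\ \mbox{ for }s\in\{s_k/2,\,2s_k\}.
\end{align}
For $s\in[s_k/2,2s_k]$ and a configuration $\xi=(\xi_i)$ of at most $k$ distinct points of $\Sigma$, set
\[
\eps_i=(sa(\xi_i))^{-\frac1{\beta+\iota}},\qquad w_i=(sa(\xi_i))^\theta=\eps_i^{N-2-2\beta},\qquad\Psi_i(x)=\Psi_{\xi_i}(\eps_ix),
\]
and $K_i=K_{\xi_i,\eps_i}$. The numbers $\eps_i$ and $w_i$ are comparable to $\eps$ and $w$. With $n=N-2+2\iota$ and $d_{ij}=|\xi_i-\xi_j|$, we measure the interaction by
\[
\Theta_{ij}=(\eps/d_{ij})^n,\qquad\Theta_i=\sum_{j\ne i}\Theta_{ij},\qquad\Theta=\sum_i\Theta_i .
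\]
We call $\xi$ {\it admissible} if $\Theta_i<\eta_0$ for all $i$, where $\eta_0>0$ is a small constant. The cells $\Psi_i(Q)$ then lie in disjoint balls of radius $C\eps$.

Given $\rho_i\in C(Q)$, define $q_i$ by $q_i\circ\Psi_i=\eps_i^{-\beta-2}\rho_i$ on the $i$th cell and $q_i=0$ elsewhere. A change of variables gives
\begin{align}\label{F}
\mathcal J\Big(s,\sum_iq_i\Big)+\sum_iw_i\Pi(t_i,\rho_i)=\sum_iw_i\mathcal I(t_i,\rho_i)-Ms-\sum_{i\le j}P_{ij},
\end{align}
where $P_{ij}=\la q_i,Kq_j\ra$ for $i\ne j$, and
\[
P_{ii}=w_i\Big\la\rho_i,\,g_i+\frac12(K_i-G)\rho_i\Big\ra,\qquad g_i=\ell+\eps_i^\beta(\psi-s\phi)\circ\Psi_i .
\]
The derivative of $\sum_{i\le j}P_{ij}$ in $\rho_i$ is $w_ih_i$, where
\[
h_i=g_i+(K_i-G)\rho_i+\sum_{j\ne i}\eps_i^\beta(Kq_j)\circ\Psi_i .
\]

\begin{prop}\label{red}
Let $\eta_0$ be small and $k$ large. For admissible $\xi$ and $t_i\in\mathcal O$, the system $\rho_i=\rho(t_i,h_i)$ has a unique solution. The value $F(s,\xi,t)$ of \eqref{F} at this solution is $C^1$, and its derivatives may be computed with the $\rho_i$ held fixed. If $F^{(i)}$ denotes the value of $F$ after deleting the $i$th peak, then
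\begin{gather}
\nabla_{t_i}F=w_i\big(\nabla I(t_i)+O(\Theta_i+\eps^\nu)\big),\label{Ft}\\
-C(\Theta_i+\eps^\nu)\le w^{-1}\big(F-F^{(i)}-w_iI(t_i)\big)\le-c\Theta_i+C\eps^\nu,\label{one}\\
-C(\Theta+k\eps^\nu)\le w^{-1}\Big(F+Ms-\sum_iw_iI(t_i)\Big)\le-c\Theta+Ck\eps^\nu.\label{all}
\end{gather}
\end{prop}

\begin{proof}
We have $\|g_i\|_*\le C(\eps+\eps^\beta)$. By Lemma \ref{green}, the other terms of $h_i$, which are linear in the $\rho_j$, have norm $\|\cdot\|_*$ at most $C(\eps^{1/4}+\Theta_i)\max_j\|\rho_j\|_\infty$. Thus
\begin{align}\label{h}
\|h_i\|_*\le C(\Theta_i+\eps^\nu)
\end{align}
on bounded sets. By Lemma \ref{cell}, the system is a contraction in the norm $\max_i\|\rho_i\|_\infty$. Its coefficients are $C^1$ in $(s,\xi)$, since $\psi\in C^1$ and $|\nabla K|\le C|x-y|^{1-N}$ is integrable. So the solution is $C^1$ in $(s,\xi,t)$. By \eqref{env}, its variation does not contribute to the derivatives of $F$. In particular $\nabla_{t_i}F=w_i(t_i-\la\rho_i,e\ra)$, and \eqref{Ft} follows from \eqref{h}.

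For \eqref{one}, multiply every $P_{ij}$ involving the index $i$, and the corresponding terms in all the $h_j$, by $\vartheta\in[0,1]$. The same construction gives a function $F_\vartheta$, which equals $F^{(i)}+w_iI(t_i)$ at $\vartheta=0$ and satisfies $\partial_\vartheta F_\vartheta=-\sum_jP_{ij}$. By Lemma \ref{green} and \eqref{close},
\[
|P_{ii}|\le Cw\eps^\nu,\qquad w(c\Theta_{ij}-C\eps^n)\le P_{ij}\le Cw\Theta_{ij}\quad(j\ne i).
\]
Since $k\eps^n\le C\eps^\beta$, integration in $\vartheta$ gives \eqref{one}. Deleting the peaks one after another gives \eqref{all}.
\end{proof}

\begin{prop}\label{crit}
Let $\eta_0$ be small and $k$ large. Let $(s,\xi,t)$ be an interior critical point of $F$ with $k$ peaks. Then \eqref{dec} with $q=\sum_iq_i$ is a solution of \eqref{p} with the properties stated in Theorem \ref{mt}.
\end{prop}

\begin{proof}
Criticality in $t_i$ gives $t_i=\la\rho_i,e\ra$. With $v_i=v(t_i,h_i)$ and $\sigma_i=\kappa\la\rho_i,b\ra$, we then have
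\begin{align}\label{uv}
\eps_i^\beta u\circ\Psi_i=G\rho_i-\ell+h_i=v_i+\sigma_i\cdot b .
\end{align}
By \eqref{h} we may assume $\|h_i\|_*\le\frac16$. Then \eqref{close} shows that $\rho_i=(v_i)_+^p$ vanishes for $|x|\ge L/2$. Also $v_i\in C^1$, so $q_i\in C^1(\overline\Omega)$.

Now vary $s$ or $\xi_i$ with $\rho_i$ fixed. The variation $\dot q_i$ vanishes where $q_i=0$. By \eqref{uv}, its contribution to $\dot{\mathcal J}$ is
\begin{align}\label{var}
\la q_i^{1/p}-u,\dot q_i\ra=-\eps_i^{-\beta}\big\la(\sigma_i\cdot b)\circ\Psi_i^{-1},\dot q_i\big\ra .
\end{align}
Let $\xi_i$ move with unit speed along the $l$th coordinate direction of its chart, $l\le N-\iota$, while its frame moves with bounded speed. Then \eqref{var} equals $-w_i\eps_i^{-1}\big(\sigma_{i,l}\la\rho_i,\ell\ra+O(\eps|\sigma_i|)\big)$, and the variation of $w_i\Pi$ is $O(w|\sigma_i|^2)$. Criticality gives $|\sigma_i|\le C\eps|\sigma_i|$, so $\sigma_i=0$. Hence \eqref{var} vanishes for every variation, and $0=\partial_sF=\la q,\phi\ra-M$.

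By \eqref{uv}, $q=u_+^p$ in the cells. It remains to show that $u\le0$ in their complement $\Omega'$. Let $z=Kq-\frac34s\phi=u-\psi+\frac14s\phi$. For $L/2\le|x|\le L$ we have $v_i\le-\ell/2$, and hence $z\circ\Psi_i\le0$. Thus $\tilde z=z_+\mathbf 1_{\Omega'}$ belongs to $H^1_0(\Omega)$. Since $-\Delta z-\lambda_1z\le0$ in $\Omega'$, we get $\int_\Omega(|\nabla\tilde z|^2-\lambda_1\tilde z^2)\le0$. So $\tilde z$ is a multiple of $\phi$, and it must be zero. Therefore $u\le\psi-\frac14s\phi<0$ in $\Omega'$.

The stated properties follow from \eqref{sk}, \eqref{uv}, \eqref{close}, and $\la u,\phi\ra=-s\la\phi,\phi\ra$.
\end{proof}

\section{Peaks on the boundary: case $p_B<p\le p_I$}\label{sec:b}

Here we find a critical point of $F$ in the boundary case. We write $t_i=\tau_i\omega_i$ with $\omega_i\in S$. These are local coordinates, since $S$ is transversal to rays. Put
\[
\mu=\nu/5,\qquad\Lambda=k\eps^{4\mu},
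\]
so that $k\eps^\nu=o(\Lambda)$ and $\Lambda=o(k)$. We shall choose $\delta$ small, then $R$ large, and finally $k$ large. The constants $c,C$ do not depend on $\delta$ or $R$.

Let $Z$ be the compact set of all $(s,\xi,\tau,\omega)\in[s_k/2,2s_k]\times\widehat\Sigma^k\times\R^k\times S^k$ such that
\begin{align}
&d_{ij}\ge R\eps\ \ (i\ne j),\qquad|\tau_i-1|\le\tau_0,\qquad F\ge F_0-w\Lambda,\label{out}\\
&E(\omega_i)\le\delta,\qquad\sum_iE(\omega_i)\le\Lambda.\label{in}
\end{align}
Since $\partial\Omega$ has dimension $N-1$ and $n=N$, the first condition gives $\Theta_i\le CR^{-N}$. So $\xi$ is admissible.

\begin{lem}\label{en}
On $Z$ we have $s_k/2<s<2s_k$ and
\begin{align}\label{small}
\Theta+\sum_i(1-a(\xi_i))\le C\Lambda .
\end{align}
Moreover, there is $x^*=(s_k,\xi^*,(1,\dots,1))$ such that all the inequalities in \eqref{out} are strict at $(x^*,\omega)$ for every $\omega\in S^k$.
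\end{lem}

\begin{proof}
By Lemma \ref{shape}(i), $I(t_i)\le E_0+E(\omega_i)$. Hence \eqref{all} gives, on $Z$,
\[
F_0-w\Lambda\le F\le(kE_0s^\theta-Ms)-E_0s^\theta\sum_i(1-a(\xi_i)^\theta)-cw\Theta+Cw\Lambda .
\]
The first assertion follows from the definition of $F_0$ and \eqref{sk}.

Choose $k$ points $\xi_i^*\in\partial\Omega$ within distance $\eps^\nu$ of a maximum point of $a$, with mutual distances at least $c\eps^\nu k^{-1/(N-1)}\ge c\eps^{1-\nu}$. For these points, $\Theta+\sum_i(1-a(\xi_i^*))\le Ck\eps^\nu$. Since $I\ge E_0$ on $S$, \eqref{all} gives $F(x^*,\omega)\ge F_0-Cwk\eps^\nu>F_0-w\Lambda$.
\end{proof}

The next two lemmas provide directions of descent on the boundary of $Z$. We call a constraint {\it active} at a point if equality holds there. The words ``increase'' and ``decrease'' mean that the directional derivative has the corresponding strict sign.

\begin{lem}\label{tf}
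Suppose that a constraint $|\tau_i-1|\le\tau_0$ or a constraint in \eqref{in} is active at a point of $Z$. Then there is a variation of $(\tau,\omega)$ that decreases $F$, decreases the left side of every active constraint in \eqref{in}, and increases every $|\tau_i-1|$ equal to $\tau_0$.
\end{lem}

\begin{proof}
For an index $i$, let $\dot\tau_i=\tau_i-1$ and let $\dot\omega_i$ be the vector $\zeta$ of Lemma \ref{shape}(iii). By Lemma \ref{shape}(i), $I(\tau\omega)-I(\omega)$ is $(\tau-1)^2$ times a smooth function. For small $\delta_1$, the derivative of $I(t_i)$ is therefore at most $-E(\omega_i)-c(\tau_i-1)^2$. Put $\eta_i=\Theta_i+\eps^\nu\le CR^{-N}$. Since $|\dot t_i|\le C(\delta_1+|\tau_i-1|)$, \eqref{Ft} shows that the contribution of this index to $\dot F/w$ is at most
\begin{align}\label{con}
-cE(\omega_i)-c(\tau_i-1)^2+C\eta_i(\delta_1+\eta_i).
\end{align}

If $\sum_iE(\omega_i)=\Lambda$, we move all indices. By \eqref{small},
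\[
\dot F/w\le-c\Lambda+C(\delta_1+R^{-N})\Lambda<0
\]
for small $\delta_1$ and large $R$. This fixes $\delta_1$, and hence $\delta$. Otherwise we move only the indices with $E(\omega_i)=\delta$ or $|\tau_i-1|=\tau_0$. For each of them \eqref{con} is negative if $R$ is large.
\end{proof}

The following lemma is the key step. It is here that we need $\gamma\le1$, that is, $k\le C/\eps$.

\begin{lem}\label{xf}
Suppose that $d_{ij}=R\eps$ for some pair at a point of $Z$. Then there is a variation of $\xi$ that decreases $F$ and decreases every $d_{ij}$ equal to $R\eps$.
\end{lem}

\begin{proof}
Let the points move with tangent velocities $\dot\xi_i$, where $|\dot\xi_i|\le C$, and let the frames move by parallel transport. We keep the $\rho_i$ fixed.

We first record an identity of Rellich type. Let $X\in C^1(\overline\Omega)$ be a vector field tangent to $\partial\Omega$. Put $z_i=Kq_i$ and $m_i=\la q_i,\phi\ra/\la\phi,\phi\ra=O(\eps^\gamma)$. Testing the equation for $z_i$ with $X\cdot\nabla z_j\in H_0^1(\Omega)$ and symmetrizing, we get
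\begin{align}\label{rel}
\la q_i,X\cdot\nabla z_j\ra+\la q_j,X\cdot\nabla z_i\ra
&=\int_\Omega(DX+DX^T-{\rm div}X)\nabla z_i\cdot\nabla z_j\nonumber\\
&\quad+\int_\Omega\big(\lambda_1z_iz_j\,{\rm div}X+\phi X\cdot\nabla(m_iz_j+m_jz_i)\big).
\end{align}
We use \eqref{decay} and the relation $\eps^{2\gamma}=w\eps^N$. If $\|X\|_{C^1}\le C$, then \eqref{rel} is $O(w\Theta_{ij}|\log\eps|)$ for $i\ne j$. If $DX+DX^T=O(|x-\xi_i|)$ as well, then it is $O(w\eps)$ for $i=j$.

(i) {\it Terms with one index.} We have
\[
w_i\mathcal I-P_{ii}=w_i\Big(\frac p{p+1}\int_Q\rho_i^{1+1/p}+\Pi+\la\rho_i,\eps_i^\beta(s\phi-\psi)\circ\Psi_i\ra-\frac12\la\rho_i,K_i\rho_i\ra\Big).
\]
Applying $\eps_i\partial_{\eps_i}$ gives $O(w)$, and $\dot\eps_i/\eps_i=O(|\nabla a(\xi_i)|)$, where $\nabla a$ is the gradient on $\partial\Omega$.

Now keep $\eps_i$ fixed. The function $\phi(\Psi_\xi(x))/x_N$ is smooth in all variables and equals $a(\xi)$ at $x=0$. So the term with $\phi$ has derivative $O(w|\nabla a(\xi_i)|+w\eps)$. The term with $\psi$ has derivative $O(w\eps^\beta)$. The last term has derivative $-\la q_i,X\cdot\nabla z_i\ra$, where $X$ is $\dot\Psi_{\xi_i}\circ\Psi_{\xi_i}^{-1}$, cut off at a fixed distance from $\xi_i$. This field is smooth and tangent to $\partial\Omega$, and $DX(\xi_i)=\dot OO^T$ is antisymmetric. So that derivative is $O(w\eps)$ by \eqref{rel}.

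Since $1-a$ is smooth and nonnegative on $\partial\Omega$, we have $|\nabla a|^2\le C(1-a)$. By \eqref{small}, the terms with one index contribute in total
\begin{align}\label{self}
O\big(w\sqrt{k\Lambda}+wk\eps^\nu\big)=O(wk\eps^{2\mu}).
\end{align}

(ii) {\it Terms with two indices.} Let $X_i$ be $\dot\Psi_i\circ\Psi_i^{-1}$, now including the variation of $\eps_i$, cut off at a fixed distance from $\xi_i$. It is tangent to $\partial\Omega$ and bounded in $C^1$, and $X_i(\xi_i)=\dot\xi_i$. Using \eqref{rel} with $X=X_j$, we find
\begin{align*}
\dot P_{ij}&=\la q_i,X_i\cdot\nabla z_j\ra+\la q_j,X_j\cdot\nabla z_i\ra+O(w\Theta_{ij})\\
&=\la q_i,(X_i-X_j)\cdot\nabla z_j\ra+O(w\Theta_{ij}|\log\eps|).
\end{align*}
On the $i$th cell, $X_i-X_j=\dot\xi_i-\dot\xi_j+O(d_{ij})$, and $(X_i-X_j)\cdot\nabla\phi=O(\phi)$ by tangency. Write $K(x,y)=\phi(x)\phi(y)\mathcal K(x,y)$. Lemma \ref{green}(iii) then gives
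\begin{align}\label{pair}
\dot P_{ij}=\iint(\phi q_i)(x)(\phi q_j)(y)\,(\dot\xi_i-\dot\xi_j)\cdot\nabla_x\mathcal K\,dx\,dy+O(w\Theta_{ij}|\log\eps|).
\end{align}

(iii) {\it Choice of the velocities.} Call $l$ a contact index if $d_{lj}=R\eps$ for some $j$. For such an $l$, let
\[
Y(x)=|x-\xi_l|^{\mu-1}(x-\xi_l),\qquad Y(\xi_l)=0,
\]
and let $\dot\xi_i$ be the tangential part of $Y(\xi_i)$. The matrix $DY$ is symmetric, with eigenvalues between $\mu|x-\xi_l|^{\mu-1}$ and $|x-\xi_l|^{\mu-1}$. Integrating along segments gives
\[
(Y(x)-Y(y))\cdot(x-y)\ge\mu|Y(x)-Y(y)|\,|x-y| .
\]
Put $D_{ij}=|Y(\xi_i)-Y(\xi_j)|$ and $\mathbf n_{ij}=(\xi_i-\xi_j)/d_{ij}$. The normal components of $\mathbf n_{ij}$ at $\xi_i$ and $\xi_j$ are $O(d_{ij})$. Hence
\begin{align}\label{dd}
|\dot\xi_i-\dot\xi_j|\le D_{ij}+Cd_{ij},\qquad\dot d_{ij}=(\dot\xi_i-\dot\xi_j)\cdot\mathbf n_{ij}\ge\mu D_{ij}-Cd_{ij}.
\end{align}
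By Lemma \ref{green}(iii), there is $r_0>0$ with the following property when $R$ is large. If $d_{ij}\le r_0$, then the vector $-d_{ij}^{N+1}\nabla_x\mathcal K$ in \eqref{pair} is a multiple, by a factor in $[c,C]$, of a vector within $\mu/2$ of $\mathbf n_{ij}$. Combining this with \eqref{dd}, we get
\[
-\dot P_{ij}\ge w\Theta_{ij}\Big(c\frac{D_{ij}}{d_{ij}}-C|\log\eps|\Big).
\]
For $d_{ij}>r_0$, this inequality follows directly from \eqref{pair}. We sum over all pairs, keep the positive term only for one pair with $d_{lj}=R\eps$, and use \eqref{small} and \eqref{self}. The result is
\[
\dot F/w\ge cR^{-N}(R\eps)^{\mu-1}-Ck\eps^{2\mu}.
\]
Since $k\le C/\eps$, the right side is positive for large $k$.

Finally, add these variations over all contact indices $l$. The sum increases $F$. There are at most $R^N\Theta\le CR^N\eps^{4\mu-1}$ contact indices. For a pair with $d_{ij}=R\eps$, the index $l=i$ is among them, so \eqref{dd} gives
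\[
\dot d_{ij}/d_{ij}\ge\mu(R\eps)^{\mu-1}-CR^N\eps^{4\mu-1}>0 .
\]
The opposite variation has the required properties.
\end{proof}

\begin{proof}[Proof of assertion (I) of Theorem \ref{mt}]
By Proposition \ref{crit}, it suffices to find a critical point of $F$ in $Z$. We suppose that there is none and use Wa\.zewski's retraction argument.

At each point of $Z$ there is a vector that
\begin{itemize}
\item decreases $F$;
\item points strictly outward with respect to each active constraint in \eqref{out};
\item points strictly inward with respect to each active constraint in \eqref{in}.
\end{itemize}
Indeed, Lemmas \ref{tf} and \ref{xf} move different variables, so we may add their variations where both apply. Where neither applies, we take $-\nabla F$. These conditions are open and convex. A partition of unity therefore gives a smooth vector field near $Z$ that satisfies them on $Z$.

Let $Z^-$ be the closed subset of $Z$ where some constraint in \eqref{out} is active. By Lemma \ref{en}, an orbit starting in $Z$ stays in $Z$ until it meets $Z^-$. It meets $Z^-$ in finite time, since $\dot F$ has a negative maximum on $Z$, and it then leaves $Z$ immediately. So the hitting time is continuous, and the flow defines a strong deformation retraction $\mathcal R_\vartheta$, $0\le\vartheta\le1$, of $Z$ onto $Z^-$.

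Let $\mathcal X=\R\times\widehat\Sigma^k\times\R^k$, and let $\pi$ be the projection $(s,\xi,\tau,\omega)\mapsto(s,\xi,\tau)$. Fix $\omega^*\in T^k$, and put $Z_0=\{x\in\mathcal X:(x,\omega^*)\in Z\}$. This set is compact, and $(x,\omega^*)\in Z^-$ for $x\in\partial Z_0$. Hence the formula
\[
\Gamma_\vartheta(x)=\pi\mathcal R_\vartheta(x,\omega^*)\ \mbox{ for }x\in Z_0,\qquad\Gamma_\vartheta(x)=x\ \mbox{ for }x\notin Z_0
\]
defines a proper homotopy of $\mathcal X$ starting at the identity. The map $\Gamma_1$ has degree one modulo two on each component of $\mathcal X$, so it is surjective.

The point $x^*$ of Lemma \ref{en} belongs to $Z_0$, and so any preimage of it lies in $Z_0$. This means that $(x^*,\omega)\in Z^-$ for some $\omega$, contrary to Lemma \ref{en}.
\end{proof}

\section{Peaks in the interior: case $p_I<p<p_S$}\label{sec:i}

In the interior case there are no shape variables, $I=E_0$, and we can simply maximize $F$. We first show that there is always room for new peaks near a maximum point $x_0$ of $\phi$.

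\begin{lem}\label{room}
Given a configuration of at most $k$ points, there are $k$ further points within distance $\eps^\nu$ of $x_0$ with the following property. If any number of them are added, then each old $\Theta_i$ grows by at most $C\eps^\nu$, and each new point has $\Theta_i\le C\eps^\nu$.
\end{lem}

\begin{proof}
Choose a set $\mathcal L$ of $3k$ points within distance $\eps^\nu$ of $x_0$, with mutual distances at least $d=c\eps^\nu k^{-1/N}$. For every $x\in\R^N$,
\[
\sum_{y\in\mathcal L,\ |y-x|\ge d/2}\Big(\frac\eps{|x-y|}\Big)^{N-2}\le C\Big(\frac\eps d\Big)^{N-2}k^{2/N}\le C\eps^{\beta-\nu(N-2)}\le C\eps^\nu .
\]
Discard the points of $\mathcal L$ at distance less than $d/2$ from an old point. At least $2k$ points remain, and their total interaction with the old points is at most $Ck\eps^\nu$. So at least $k$ of them interact with the old points by at most $C\eps^\nu$ each. The displayed estimate gives the remaining assertions.
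\end{proof}

\begin{proof}[Proof of assertion (II) of Theorem \ref{mt}]
Let $(s,\xi)$ maximize $F$ on the compact set where $s\in[s_k/2,2s_k]$, $\xi\in\Sigma^k$, and $\Theta_i\le\eta_0/2$ for all $i$. By Proposition \ref{crit}, it suffices to show that this is an interior point.

Lemma \ref{room} for the empty configuration and \eqref{all} give $F(s,\xi)\ge F_0-Cwk\eps^\nu$. The upper bound in \eqref{all} and \eqref{sk} then show that $s_k/2<s<2s_k$.

Next we delete, one at a time, points that have $\phi(\xi_i)<\frac34$ or $\Theta_i>\eta_0/4$ in the current configuration, until no such point is left. Suppose that $j\ge1$ points are deleted. By \eqref{one}, each deletion lowers $F$ by at most $E_0s^\theta-cw$. Now add $j$ of the points provided by Lemma \ref{room}. All resulting configurations satisfy $\Theta_i\le\eta_0/2$, and by \eqref{one} each addition raises $F$ by at least $E_0s^\theta-Cw\eps^\nu$. For large $k$, this contradicts maximality.

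Hence $\phi(\xi_i)\ge\frac34$ and $\Theta_i\le\eta_0/4$ for all $i$. The maximum point is interior, and Theorem \ref{mt} follows.
\end{proof}

\appendix

\section{Estimates for the reduced resolvent}

We collect here the properties of $K$ used above. Let $d(x)={\rm dist}(x,\partial\Omega)$.

\begin{lem}\label{green}
{\rm (i)} The kernel $K$ is symmetric, smooth off the diagonal of $\overline\Omega\times\overline\Omega$, and zero when $x$ or $y$ lies on $\partial\Omega$. For $j\ge1$, $|\nabla^j_{x,y}K|\le C_j|x-y|^{2-N-j}$. If $N\ge3$, then $|K|\le C|x-y|^{2-N}$, and $K\ge c|x-y|^{2-N}-C$ on compact subsets of $\Omega\times\Omega$.

{\rm (ii)} For $\xi\in\Sigma$ and small $\eps>0$, $\|(K_{\xi,\eps}-G)\rho\|_*\le C\eps^{1/4}\|\rho\|_\infty$.

{\rm (iii)} In the boundary case, let $\mathcal K=K/(\phi(x)\phi(y))$. If $d(x),d(y)\le|x-y|/4$, then $|\mathcal K|\le C|x-y|^{-N}$ and $|\nabla_x\mathcal K|\le C|x-y|^{-N-1}$. As $|x-y|\to0$ and $(d(x)+d(y))/|x-y|\to0$,
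\[
a(\xi)^2\mathcal K=\frac{c_N+o(1)}{|x-y|^N},\qquad a(\xi)^2\nabla_x\mathcal K=-\frac{Nc_N}{|x-y|^{N+1}}\Big(\frac{x-y}{|x-y|}+o(1)\Big),
\]
where $\xi$ is the boundary point nearest to $x$ and $c_N>0$.
\end{lem}

By (i) and the boundary condition in $y$, the functions $q_i$ of Section \ref{sec:red} satisfy, in the boundary case,
\begin{align}\label{decay}
|\nabla^jKq_i(x)|\le C\eps^\gamma(\eps+|x-\xi_i|)^{1-N-j}\|\rho_i\|_\infty,\qquad j=0,1 .
\end{align}

\begin{proof}[Proof of Lemma \ref{green}]
(i) Let $G_\Omega$ be the Dirichlet Green operator of $\Omega$. The eigenfunction expansion shows that $K-\sum_{j=1}^{j_0}\lambda_1^{j-1}G_\Omega^j$ has a kernel in $C^1(\overline\Omega\times\overline\Omega)$ when $j_0$ is large. The classical bounds $|\nabla G_\Omega|\le C|x-y|^{1-N}$ and, for $N\ge3$, $G_\Omega\le C|x-y|^{2-N}$ therefore pass to $K$. Off the diagonal, $K$ solves $(-\Delta-\lambda_1)K=-\phi(x)\phi(y)/\la\phi,\phi\ra$ in each variable. Schauder estimates on balls of radius $|x-y|/4$ give the higher derivatives. In the interior, $K$ differs from a fundamental solution of $-\Delta-\lambda_1$ by a locally bounded function, which gives the lower bound.

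(ii) Let $\|\rho\|_\infty=1$, and consider $z=K_{\xi,\eps}\rho$ on $H\cap B_{2L'}$, where $L'=\eps^{-1/4}$. By (i) and \eqref{decay}, $|z|\le C(1+|x|)^{-1}$, and $G\rho$ obeys the same bound. Elliptic estimates bound $z$ in $W^{2,r}$ on unit balls. In these coordinates, the coefficients of the equation for $z$ differ from those of $-\Delta z=\rho$ by $O(\eps L')$. Hence $\Delta(z-G\rho)$ is $O(\eps L')$ in $L^r$ on each unit ball. The maximum principle estimate on $H\cap B_{L'}$ gives
\[
|z-G\rho|\le C/L'+C\eps L'^3\le C\eps^{1/4}.
\]
Local $W^{2,r}$ estimates give the same bound in $C^1(Q)$. This implies (ii), since both functions vanish on $\partial H$ in the boundary case.

(iii) The bounds follow from (i), on writing $K$ as the double integral of its mixed derivative along the normals through $x$ and $y$. For the asymptotics, take $\eps=|x-y|$. By (i), the kernels of $K_{\xi,\eps}$ are locally bounded in every $C^j$ off the diagonal of $Q\times Q$. By (ii), they converge to the Green function $G(x,y)$ of $H$, and so the convergence is smooth there. The quotient $G(x,y)/(x_Ny_N)$ is smooth off the diagonal and even in $x_N$, and it equals $c_N|x-y|^{-N}$ when $x_N=y_N=0$. Finally, $\phi(\Psi_\xi(\eps x))/(\eps a(\xi)x_N)\to1$ in $C^1(Q)$. The two formulas follow.
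\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ} W. Ao, J. Wei, J. Zeng, An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem, J. Funct. Anal. 265 (2013), 1324--1356.

\bibitem{BWW} T. Bartsch, T. Weth, M. Willem, Partial symmetry of least energy nodal solutions to some variational problems, J. Anal. Math. 96 (2005), 1--18.

\bibitem{BB} H. Berestycki, H. Brezis, On a free boundary problem arising in plasma physics, Nonlinear Anal. 4 (1980), 415--436.

\bibitem{BT} H. Brezis, R. E. L. Turner, On a class of superlinear elliptic problems, Comm. Partial Differential Equations 2 (1977), 601--614.

\bibitem{ByT} J. Byeon, K. Tanaka, Semiclassical standing waves with clustering peaks for nonlinear Schr\"odinger equations, Mem. Amer. Math. Soc. 229 (2014).

\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, Comm. Pure Appl. Math. 66 (2013), 372--413.

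\bibitem{CD1} M. Cuesta, C. De Coster, A resonant-superlinear elliptic problem revisited, Adv. Nonlinear Stud. 13 (2013), 97--114.

\bibitem{CD2} M. Cuesta, C. De Coster, Superlinear critical resonant problems with small forcing term, Calc. Var. Partial Differential Equations 54 (2015), 349--363.

\bibitem{CFS} M. Cuesta, D. G. de Figueiredo, P. N. Srikanth, On a resonant-superlinear elliptic problem, Calc. Var. Partial Differential Equations 17 (2003), 221--233.

\bibitem{DY1} E. N. Dancer, S. Yan, On the superlinear Lazer--McKenna conjecture, J. Differential Equations 210 (2005), 317--351.

\bibitem{DY2} E. N. Dancer, S. Yan, On the superlinear Lazer--McKenna conjecture: part II, Comm. Partial Differential Equations 30 (2005), 1331--1358.

\bibitem{FY} D. G. de Figueiredo, J. Yang, Critical superlinear Ambrosetti--Prodi problems, Topol. Methods Nonlinear Anal. 14 (1999), 59--80.

\bibitem{FW} M. Flucher, J. Wei, Asymptotic shape and location of small cores in elliptic free-boundary problems, Math. Z. 228 (1998), 683--703.

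\bibitem{KO} R. Kannan, R. Ortega, Superlinear elliptic boundary value problems, Czechoslovak Math. J. 37 (1987), 386--399.

\bibitem{LNW} F.-H. Lin, W.-M. Ni, J. Wei, On the number of interior peak solutions for a singularly perturbed Neumann problem, Comm. Pure Appl. Math. 60 (2007), 252--281.

\bibitem{Lo} S. \L ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in: Les \'Equations aux D\'eriv\'ees Partielles, CNRS, Paris, 1963, 87--89.

\bibitem{Ni} W.-M. Ni, On the existence of global vortex rings, J. Anal. Math. 37 (1980), 208--247.

\bibitem{Wa} J. R. Ward, Perturbations with some superlinear growth for a class of second order elliptic boundary value problems, Nonlinear Anal. 6 (1982), 367--374.

\bibitem{WY} J. Wei, S. Yan, On a stronger Lazer--McKenna conjecture for Ambrosetti--Prodi type problems, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 423--457.

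\end{thebibliography}

\end{document}
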